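\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{all}{Statement}
\newtheorem{ext}{Theorem}
\renewcommand{\theext}{\Alph{ext}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conv}{\operatorname{conv}}

\title{Coverings with homothetic copies:\\ two colors only for triangles, three for convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a compact region without holes that is not a triangle. We show that for every $m$, some $m$-fold covering of the plane with homothetic copies of $S$ does not split into two coverings. If $S$ is a polygon, convex or not, or a convex body, then the copies can have almost equal sizes. For convex polygons the number two is best possible: every sufficiently thick locally finite covering splits into three parts, any two of which cover the plane.
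\end{abstract}

\section{Introduction}

A {\em homothety} is a map $p\mapsto\lambda p+t$ of the plane with {\em ratio} $\lambda>0$. The image of a set $S$ under a homothety is called a {\em copy} of $S$. A family of sets is an {\em $m$-fold covering} if each point of the plane lies in $m$ or more of its members, and it is {\em locally finite} if each bounded set meets only finitely many members. A covering is {\em indecomposable} if it cannot be partitioned into two coverings.

The question of which shapes admit indecomposable $m$-fold coverings for all $m$ goes back to Pach \cite{P80}; see \cite{survey} for a recent survey. Translates of an open convex polygon do not admit them \cite{PT10}, while translates of a smooth convex body of positive curvature do \cite{PP16}. For homothetic copies, Keszegh and P\'alv\"olgyi \cite{KP12} showed that every locally finite $12$-fold covering with copies of a triangle is decomposable. Kov\'acs \cite{K15} constructed indecomposable $m$-fold coverings for all other convex polygons, and for concave polygons without parallel sides. In the convex case his copies have almost equal sizes, and he conjectured that this is also possible in his concave case.

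We show that the triangle is the only exception. By a {\em region} we mean a nonempty compact set that is the closure of its interior and has connected complement. Simple polygons, convex bodies and closed Jordan domains are regions.

\begin{thm}\label{main}
If a region $S$ is not a triangle, then for every $m$ the plane has an indecomposable, locally finite, $m$-fold covering with copies of $S$.
\end{thm}

The next result proves Kov\'acs's conjecture, and does not need his assumption on parallel sides.

\begin{thm}\label{equal}
If $S$ is a polygon or a convex body, but not a triangle, then for every $\varepsilon>0$ the covering in Theorem \ref{main} can be chosen so that all ratios lie in $(1-\varepsilon,1+\varepsilon)$.
\end{thm}

Given a coloring of a family, call a point {\em monochromatic} if all members containing it have the same color. The theorems above say that two colors do not suffice to avoid monochromatic points, however thick the covering is. For copies of a convex body four colors suffice, by a theorem of Cardinal and Korman \cite{CK13}. Keszegh and P\'alv\"olgyi \cite{KP19} conjectured that three suffice for thick coverings, even with pseudo-discs. They proved the analogous statement in which points are colored with respect to copies of a convex polygon. Dam\'asdi and P\'alv\"olgyi \cite{DP26} proved that three colors suffice for {\em translates} of a convex body. We close the gap between three and four for copies of every convex polygon.

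\begin{thm}\label{three}
For every convex polygon $S$ there is an $m$ such that every locally finite family of copies of $S$ has a $3$-coloring in which no point lying in at least $m$ members is monochromatic. In particular, every locally finite $m$-fold covering with copies of $S$ can be partitioned into three parts, any two of which form a covering.
\end{thm}

Thus the number of colors needed is two for triangles and exactly three for all other convex polygons.

Theorems \ref{main} and \ref{equal} use the recursion of P\'alv\"olgyi \cite{P10}, as do \cite{K15} and \cite{PP16}. We also follow \cite{K15} in keeping the critical points close to two lines, so that the covering can be completed. In Theorem \ref{three}, copies of nearly the same size and position are handled by the method of \cite{DP26}. The main new ingredients are Statement \ref{orbit}, which needs no regularity of the boundary, and Statement \ref{sparse}, which deals with copies of very different sizes.

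\section{Preparations}

Let $S$ be a region, and let $U(p,r)$ be the open disc of radius $r$ about $p$. The homothety $p\mapsto\lambda p+t$ is {\em $\delta$-close} to the identity $\id$ if $|\lambda-1|<\delta$ and $|t|<\delta$.

\begin{defi}
Let $x\ne y$ be points of $S$. A pair $(g_1,g_2)$ of homotheties is a {\em switch} if the points $x_i=g_ix$ and $y_i=g_iy$ satisfy
\begin{enumerate}
\item[(S1)] $x_1,y_1\notin g_2S$ and $x_2,y_2\notin g_1S$,
\item[(S2)] $x_2,y_1\notin S$,
\item[(S3)] $x_1,y_2\in S$.
\end{enumerate}
The pair $(x,y)$ is {\em flexible} if there are switches with $g_1$ and $g_2$ arbitrarily close to $\id$. It is {\em flat} with respect to the linear functions $f,f'$ if the following stronger property holds. For any compact sets $C,C'$ with $C\cap\ker f\subseteq\{0\}$ and $C'\cap\ker f'\subseteq\{0\}$, there are switches arbitrarily close to $\id$ with $\pm(x_1-x_2)\notin C$ and $\pm(y_1-y_2)\notin C'$.
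\end{defi}

All these conditions except (S3) survive small changes of $g_1$ and $g_2$. Since $S$ is the closure of its interior, after composing $g_1$ and $g_2$ with small translations we can assume that $x_1$ and $y_2$ are interior points of $S$.

\begin{all}\label{rec}
Let $(x,y)$ be flexible, $k,l\ge0$ and $\delta>0$. There are a finite family ${\cal X}$ of copies $gS$, with each $g$ $\delta$-close to $\id$, and finite sets $X\subset U(x,\delta)$, $Y\subset U(y,\delta)$, with the following properties.
\begin{enumerate}
\item[(1)] Each point of $X$ lies in exactly $k$ members of $\cal X$, and each point of $Y$ in exactly $l$. None of these points is on the boundary of a member.
\item[(2)] In every red-blue coloring of $\cal X$, some point of $X$ lies in red members only, or some point of $Y$ lies in blue members only.
\end{enumerate}
If $(x,y)$ is flat and $C,C'$ are as above, then we can also require
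\begin{enumerate}
\item[(3)] $p-q\notin C$ for distinct $p,q\in X$, and $p-q\notin C'$ for distinct $p,q\in Y$.
\end{enumerate}
\end{all}

\begin{proof}
If $k=0$, take ${\cal X}=Y=\emptyset$ and $X=\{x\}$. The case $l=0$ is symmetric. Otherwise choose a switch $(g_1,g_2)$ very close to $\id$, with $x_1,y_2$ interior to $S$. By induction, take $({\cal X}_1,X_1,Y_1)$ for $(k-1,l)$ and $({\cal X}_2,X_2,Y_2)$ for $(k,l-1)$, both with a sufficiently small $\delta'$ in place of $\delta$. Put
$${\cal X}=g_1{\cal X}_1\cup g_2{\cal X}_2\cup\{S\},\qquad X=g_1X_1\cup g_2X_2,\qquad Y=g_1Y_1\cup g_2Y_2 .$$
The copies $g_1S$, $g_2S$, $S$ are distinct, so the three parts of $\cal X$ are disjoint. By (S1), the points of either subconfiguration lie in no copy of the other. The sets $g_1X_1$ and $g_2Y_2$ are in the interior of $S$, while $g_2X_2$ and $g_1Y_1$ are outside $S$. This gives (1). For (2), use the first subconfiguration if $S$ is red, and the second if $S$ is blue.

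For (3), choose the switch as in the definition of flatness, and construct the $i$th subconfiguration for the sets $C/\lambda_i$ and $C'/\lambda_i$, where $\lambda_i$ is the ratio of $g_i$. Differences of points from different subconfigurations are close to $\pm(x_1-x_2)$ or $\pm(y_1-y_2)$, so they avoid $C$ and $C'$ as well.
\end{proof}

\begin{all}\label{extend}
Take ${\cal X},X,Y$ from Statement \ref{rec} with $k=l=m$, and let $\Lambda$ be a bounded interval. Suppose that every point outside $X\cup Y$ lies in a copy that has ratio in $\Lambda$ and misses $X\cup Y$. Then copies with ratios in $\Lambda$ can be added to $\cal X$ to give an indecomposable, locally finite, $m$-fold covering.
\end{all}

\begin{proof}
Each point of $X\cup Y$ is interior to $m$ members of $\cal X$. Using small translations, each other point is interior to $m$ distinct copies that have ratio in $\Lambda$ and miss $X\cup Y$. By compactness, for each square of the unit grid we can select finitely many of these copies, all meeting the square, that together with $\cal X$ cover it $m$ times. The resulting family is locally finite, and it is indecomposable by (2).
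\end{proof}

For Theorem \ref{three} we need two known results.

\begin{ext}[Keszegh, P\'alv\"olgyi \cite{KP14}]\label{oct}
For every $k$ there is an $m_k$ such that every finite family of copies of a triangle has a $k$-coloring in which each point lying in at least $m_k$ members lies in members of all $k$ colors.
\end{ext}

\begin{ext}[Bousquet, Lochet, Thomass\'e \cite{BLT19}]\label{dom}
There is a constant $b$ with the following property. Suppose that three quasi-orders are given on a finite set $V$, and any two elements are comparable in at least one of them. Then there is a set $D\subseteq V$ with $|D|\le b$ such that each $v\in V$ satisfies $v\preceq d$ for some $d\in D$ in one of the three quasi-orders.
\end{ext}

\section{Proof of Theorems \ref{main} and \ref{equal}}

\begin{defi}
A point $x\in S$ is a {\em tip} for the linear function $f$ if $f(p)<f(x)$ for all $p\in S\setminus\{x\}$ in some neighborhood of $x$. A tip $x$ for $f$ and a tip $y$ for $f'$ {\em face each other} if $f(y)<f(x)$ and $f'(x)<f'(y)$. We denote the line through $x$ and $y$ by $L$.
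\end{defi}

Let $K=\conv S$. Any two exposed points of $K$, with their exposing functions, are tips facing each other.

\begin{all}\label{orbit}
Suppose that the tips $x,y$ face each other and $(x,y)$ is not flexible. Let $(\gamma_t)_{t\in\mathbb R}$ be a continuous one-parameter group of homotheties with $\gamma_ty\in S$ and $\gamma_tx\notin S$ for all small $t>0$. Let $H$ be an open half-plane bounded by $L$, such that $x$ is in the closure of $S\cap H$ and $\gamma_{-t}H\subseteq H$ for $t>0$. Then $\gamma_{-t}x\in S$ for all small $t>0$.
\end{all}

\begin{proof}
For $p\in S\setminus L$ close to $x$, let $g$ be the homothety with $gx=p$ and $f'(gy)=f'(y)$. It exists because $f'(x)\ne f'(y)$, and $g\to\id$ as $p\to x$. The point $gy$ is on the line through $p$ parallel to $L$, so $gy\ne y$. The line $f'=f'(y)$ is invariant under $g$. Hence $gy$ and $g^{-1}y$ are points of this line, close to $y$ but different from it, and so they are outside $S$. Also, $f(gx)<f(x)$ implies $f(g^{-1}x)>f(x)$, so $g^{-1}x\notin S$. Thus
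$$gy\notin S\qquad\mbox{and}\qquad x,y\notin gS .$$
It follows that if $t>0$ is small, depending on $p$, then $(g,\gamma_t)$ meets all requirements of a switch except possibly $p\notin\gamma_tS$. There are no switches near $\id$, so this requirement fails. We conclude that $x$ has a neighborhood $U$ such that every $p\in(S\cap U)\setminus L$ satisfies $\gamma_{-t}p\in S$ for all small $t>0$.

Choose $t_1>0$ and a neighborhood $U'$ of $x$ such that $\gamma_{-t}U'\subseteq U$ for $0\le t\le t_1$. If $p\in S\cap H\cap U'$, then $\gamma_{-t}p\in U\cap H$ for these $t$. The set of $t\in[0,t_1]$ with $\gamma_{-t}p\in S$ is closed and contains $0$. With each of its elements $t<t_1$ it also contains an interval to the right of $t$. So it is all of $[0,t_1]$. Now let $p\to x$.
\end{proof}

\begin{all}\label{flex}
Every region other than a triangle has a flexible pair.
\end{all}

\begin{proof}
Suppose that $S$ has no flexible pair. Since $S$ is the closure of its interior, for any $x\in S$ and any line through $x$, one of the two open half-planes $H$ has $x$ in the closure of $S\cap H$.

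Apply Statement \ref{orbit} to two exposed points of $K$, with $\gamma_t$ the homothety of center $y$ and ratio $e^t$. We obtain:

\smallskip
\noindent$(*)$ {\em For any two exposed points of $K$, the set $S$ contains an initial piece of the segment from the first to the second.}
\smallskip

Next we find a tip $x$ and an exposed point $y$ that face each other, such that $K$ has exposed points on both sides of $L$. The set $K$ is the closed convex hull of its exposed points. So if $K$ is not a triangle, it has four of them, and we take a diagonal of their quadrilateral.

Suppose that $K$ is a triangle. As $S\ne K$ and the complement of $S$ is connected, some side $vv'$ of $K$ contains a point outside $S$. Let $y$ be the third vertex. Use coordinates $(\xi,\eta)$ in which $vv'$ is on the $\xi$-axis, $v$ is to the left of $v'$, and $K$ is below the axis. Let $(\xi_0,0)\notin S$ be a point of $vv'$, and let $x_0$ be the nearest point of $S$ on the axis to its left. By $(*)$, $x_0\ne v$. For $\kappa>0$, maximize $f=\eta+\kappa\xi$ on $S\cap\{\xi\le\xi_0\}$. The maximizer is unique for all but countably many $\kappa$, and it tends to $x_0$ as $\kappa\to0$. So for a suitable small $\kappa$ it is a tip $x$ of $S$ with $f(y)<f(x)$, and $L$ separates $v$ from $v'$.

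In either case, choose a side $H$ of $L$ with $x$ in the closure of $S\cap H$, and an exposed point $z$ on the other side. Let $\ell$ be the line $f=f(x)$. If the line $yz$ meets $\ell$ at a point $o$, then $o\ne x,y$. Let $\gamma_t$ be the homothety with center $o$ and ratio $e^{\pm t}$, where the sign is chosen so that $y$ moves towards $z$. If $yz$ is parallel to $\ell$, let $\gamma_t$ be the translation by $t(z-y)$.

By $(*)$, $\gamma_ty\in S$ for small $t>0$. The line $\gamma_tL$ is parallel to $L$ and lies on the side of $z$, so $\gamma_{-t}H\subseteq H$. Finally, $\gamma_t$ moves $x$ along $\ell$, so $\gamma_tx\notin S$ for small $t\ne0$ of either sign. This contradicts Statement \ref{orbit}.
\end{proof}

A point outside a finite set lies in a small copy of $S$ that misses this set. So Theorem \ref{main} follows from Statements \ref{flex}, \ref{rec} and \ref{extend}, with $\Lambda=(0,1)$.

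\medskip

For Theorem \ref{equal}, let $S$ be a polygon or a convex body, but not a triangle. We choose tips $x,y$ facing each other, for functions $f,f'$, so that
\begin{enumerate}
\item[(i)] $S\cap L$ is contained in the segment $xy$,
\item[(ii)] each of $f,f'$ attains its minimum on $S$ at a single point,
\item[(iii)] either $S$ is convex and $L$ meets its interior, or $S$ is a polygon, $x$ and $y$ are convex vertices, and $L$ contains neither side at $y$.
\end{enumerate}

If $S$ is convex, then for all but countably many directions both supporting lines touch $S$ at single points. The closed convex hull of these points is $S$, so there are at least four of them. Take a diagonal of their quadrilateral.

Let $S$ be a polygon. If $K$ has vertices $x,y$ whose line contains no side of $S$ at $y$, take them, with generic exposing functions. Otherwise, for each vertex of $K$, all other vertices of $K$ are on the lines of the two sides of $S$ at that vertex. Then $K$ is a triangle, and the sides of $S$ at its vertices run along its sides. Since $S\ne K$, some side of $S$ starts at a vertex $v$ of $K$ and ends at a relative interior point $x$ of a side $vv'$ of $K$. Let $y$ be the third vertex of $K$, with a generic exposing function. We get $f$ by tilting the outer normal of $vv'$ slightly towards $v'$.

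\begin{all}\label{flat}
The pair $(x,y)$ is flat with respect to $f,f'$.
\end{all}

\begin{proof}
Let $\varphi$ be a nonconstant affine function that vanishes on $L$. Near $x$ and near $y$, the set $S$ is convex. For small $s>0$, let $I(s)$ be the set of values of $\varphi$ at the points of $S$ near $x$ on the line $f=f(x)-s$. Define $J(t)$ in the same way near $y$, using the line $f'=f'(y)-t$. These are closed intervals of positive length. They vary continuously and shrink to $0$ as $s,t\to0$. So there are arbitrarily small $s,t$ for which $I=I(s)$ and $J=J(t)$ have the same length.

If $I\ne J$, choose $a_1\in I\setminus J$ and $a_2\in J\setminus I$. If $I=J$, let $a_1,a_2$ be its endpoints. Let $x_i$ and $y_i$ be the points with $\varphi=a_i$ on the first and on the second line, respectively. The segment $x_iy_i$ is parallel to $L$, so there is a homothety $g_i$, close to $\id$, with $g_ix=x_i$ and $g_iy=y_i$.

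The point $g_2^{-1}x_1$ is on the line $f=f(x)$, close to $x$ but different from it. So $x_1\notin g_2S$, and the rest of (S1) follows in the same way. Condition (S3) holds by the choice of $a_1,a_2$. The vectors $x_1-x_2$ and $y_1-y_2$ are nonzero and lie in $\ker f$ and $\ker f'$, so they and their negatives avoid $C$ and $C'$, respectively.

If $I\ne J$, then (S2) also holds. If $I=J$, then $x_2$ and $y_1$ are boundary points of $S$. We claim that both can be moved out of $S$ by arbitrarily small displacements parallel to $L$. In the first case of (iii), the lines through them parallel to $L$ meet the interior of $S$, so they are endpoints of chords. In the second case $a_1,a_2\ne0$, so each of them is in the relative interior of a side that is not parallel to $L$. This proves the claim. Such displacements establish (S2) and preserve the other conditions.
\end{proof}

It remains to verify the hypothesis of Statement \ref{extend} with $\Lambda=(1-\varepsilon,1)$, where we assume $\varepsilon<1$.

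\begin{all}\label{far}
Every point $p\ne x,y$ lies in a copy that has ratio in $\Lambda$ and misses $x$ and $y$.
\end{all}

\begin{proof}
If $p$ is not on the segment $xy$, take a closed half-plane that has $p$ on its boundary and misses $x$ and $y$. Place a copy in it that touches the boundary at $p$.

Now let $p$ be on the segment, and suppose that the statement fails. Let $\Sigma=S\cap L$ and $1<\mu<1+\varepsilon$. For each $q\in\Sigma$, the copy $p+(S-q)/\mu$ contains $p$, and hence $x$ or $y$. This means that $q+\mu(x-p)\in\Sigma$ or $q+\mu(y-p)\in\Sigma$. By (i), these cannot both hold. The set $\Sigma$ has finitely many components; let $\Sigma_0$ be a longest one. The two alternatives partition $\Sigma_0$ into two closed sets, so one of them holds on all of $\Sigma_0$. Thus $\Sigma_0+\mu(x-p)$ or $\Sigma_0+\mu(y-p)$ is contained in $\Sigma$, and is therefore a component of $\Sigma$. This can happen for only finitely many $\mu$, a contradiction.
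\end{proof}

Fix $\lambda\in\Lambda$, and let $x^*$ be the point where $f$ attains its minimum on $S$. Consider the copies
$$A_p=p+\lambda(S-x),\qquad A_p^*=p+\lambda(S-x^*).$$
The copy $A_x$ misses $y$ by (i), and $A_x^*$ misses $y$ because $f(y)<f(x)$. Choose $\rho>0$ so small that $A_p$ and $A_p^*$ miss $U(y,\rho)$ for all $p\in U(x,\rho)$, and that $f$ is negative at all nonzero points of
$$T=\{\,t\in S-x\ :\ |t|\le2\rho/\lambda\,\}.$$
By (ii), $f$ is positive at all nonzero points of $T^*=S-x^*$. So the compact set $C=\lambda(T^*-T)$ meets $\ker f$ only at $0$. Do the same with the roles of $x$ and $y$ exchanged, using a common $\rho$, to obtain $C'$.

The copy in Statement \ref{far} can be chosen with $p$ in its interior. By compactness, there is a $\delta$ with $0<\delta<\min(\rho,\varepsilon)$ such that every point outside $U(x,\rho)\cup U(y,\rho)$ lies in a copy that has ratio in $\Lambda$ and misses $U(x,\delta)\cup U(y,\delta)$. Apply Statement \ref{rec} with $k=l=m$ and these $\delta,C,C'$.

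Let $p\in U(x,\rho)\setminus X$. Both $A_p$ and $A_p^*$ contain $p$ and miss $Y$. Suppose that both meet $X$, say at $q=p+\lambda t$ and $q^*=p+\lambda t^*$. Then $t\in T$ and $t^*\in T^*$, so $q^*-q\in C$. By (3), $q=q^*$. Hence $t=t^*=0$ and $p\in X$, a contradiction. So one of the two copies misses $X\cup Y$. The points of $U(y,\rho)\setminus Y$ are treated in the same way. Statement \ref{extend} now gives Theorem \ref{equal}.

\section{Proof of Theorem \ref{three}}

By Theorem \ref{oct} we can assume that $S$ has $n\ge4$ sides. Each point imposes a condition on finitely many members, so by compactness it is enough to color finite families. We can also assume that the family is {\em non-nested}, that is, no member contains another. Indeed, once the maximal members are colored, we give each other member a color different from that of a maximal member containing it. Then none of its points is monochromatic.

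All constants below depend only on $S$. Assume that $S$ has diameter $1$ and contains the origin. Write $|A|$ for the ratio of a copy $A$, which is also its diameter. Number the sides cyclically, with indices modulo $n$. Let $z_i$ be the common vertex of sides $i$ and $i+1$, which we call {\em corner $i$}, and let
$$\Delta_i=\conv\{z_{i-1},z_i,z_{i+1}\},\qquad \Gamma_i=\Delta_{i-1}\cap\Delta_i .$$
The triangle $\Gamma_i$ has side $i$ as its base. We write $z_i(A)$, $\Delta_i(A)$ and $\Gamma_i(A)$ for the corresponding objects in a copy $A$.

Let $s_j(p,A)$ be the signed distance of $p$ from the line of side $j$ of $A$, positive on the side of $A$. The difference $s_j(q,A)-s_j(p,A)$ does not depend on $A$, and its absolute value is at most $|p-q|$. In a non-nested family we have:

\smallskip
\noindent(N) {\em If $q$ lies in two distinct members $B$ and $W$, then $s_j(q,B)<|W|$ for some $j$.}
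\smallskip

\noindent Indeed, otherwise $B$ would contain the closed disc of radius $|W|$ about $q$, and hence $W$.

Let $\alpha$ be the least distance from a vertex of $S$ to the line of a side not containing it. There are constants $c\ge1$ and $t_0>0$ such that for all $p\in S$ and $0<t\le t_0$ the following hold.
\begin{enumerate}
\item[(G1)] At most two indices $j$ satisfy $s_j(p,S)\le t$. If there are two, they are consecutive.
\item[(G2)] If $s_i(p,S)\le t$, then $p\in\Gamma_i$, or $p$ is within distance $ct$ of $z_{i-1}$ or $z_i$.
\item[(G3)] If $|p-z_i|\le t$, then $p\in\Delta_i$.
\end{enumerate}
For (G2), note that the sections of $S$ and of $\Gamma_i$ at a small height $h$ above side $i$ differ only within distance $O(h)$ of the endpoints of that side. Set
$$\beta=\min(t_0,\alpha/4),\qquad\gamma=\beta/(2c),\qquad R=2/\gamma\ge16c/\alpha .$$
Call a family {\em sparse} if the ratios of any two intersecting members differ by a factor of at least $R$.

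\begin{all}\label{sparse}
There is a constant $M$ such that every finite, non-nested, sparse family of copies of $S$ has a $2$-coloring in which no point lying in at least $M$ members is monochromatic.
\end{all}

\begin{proof}
We assign to each member first one side, and then one of the two triangles containing that side. The aim is that a point lying in many members also lies in many assigned triangles.

\smallskip
\noindent{\bf Choosing the side.} For $p\in A$, let $\tau(p,A)=\{j: s_j(p,A)\le\gamma|A|\}$. Say that $p$ {\em supports} $A$ if it lies in $A$, in some smaller member, and in some larger member $B$ with $\tau(p,B)=\tau(p,A)$. If $p$ lies in $A$ and in a smaller member, then $\tau(p,A)$ is nonempty by (N), so by (G1) it is one of $2n$ sets. Therefore a point supports all but at most $2n+1$ of the members that contain it.

We claim that if $p$ and $q$ both support $A$, then
\begin{equation}\label{near}
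s_j(q,A)\le2\gamma|A|\quad\mbox{for some } j\in\tau(p,A).
\end{equation}
Suppose not. Let $B$ be the larger member belonging to $p$, and let $W\ni q$ be a member smaller than $A$. For $j\in\tau(p,A)$,
$$s_j(q,B)=s_j(p,B)+s_j(q,A)-s_j(p,A)>\gamma|A|\ge|W| .$$
For $j\notin\tau(p,A)=\tau(p,B)$,
$$s_j(q,B)\ge s_j(p,B)-|A|>\gamma|B|-|A|\ge|A|\ge|W| .$$
So $q\in B$, and this contradicts (N).

It follows that there is a single index $i=i(A)$ such that
\begin{equation}\label{side}
s_i(q,A)\le2\gamma|A|\quad\mbox{for every $q$ that supports $A$.}
\end{equation}
If $\tau(p,A)$ is a singleton for some supporting point $p$, this is immediate from (\ref{near}). Otherwise all these sets are pairs of consecutive indices. By (G1), the index $j$ in (\ref{near}) then belongs to $\tau(q,A)$, so the pairs intersect each other. Pairwise intersecting edges of a cycle of length $n\ge4$ have a common vertex, and we take it as $i(A)$. If no point supports $A$, then $i(A)$ is arbitrary.

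\smallskip
\noindent{\bf Choosing the triangle.} Fix $i$, and let ${\cal F}_i$ consist of the members $A$ with $i(A)=i$. Let $k_0=2m_2$, with $m_2$ from Theorem \ref{oct}. A point is {\em safe} if it lies in $\Gamma_i(A)$ for at least $k_0$ members $A\in{\cal F}_i$. A point of $A$ is a {\em left point} of $A$ if it is within distance $\beta|A|$ of $z_{i-1}(A)$, and a {\em right point} if it is within this distance of $z_i(A)$. By (\ref{side}) and (G2), a point that supports $A\in{\cal F}_i$ lies in $\Gamma_i(A)$ or is a left or right point of $A$.

Say that $p$ {\em pulls $A\in{\cal F}_i$ to the right} if $p$ is not safe, supports $A$, and is a right point of $A$ and of at least $k_0$ larger members of ${\cal F}_i$. Pulling to the left is defined symmetrically.

We claim that no member is pulled both ways. Suppose that $p$ pulls $A$ to the right and $q$ pulls it to the left. By symmetry, assume $s_i(q,A)\ge s_i(p,A)$. Let $W\ni q$ be a member smaller than $A$, and let $B\in{\cal F}_i$ be any member larger than $A$ of which $p$ is a right point. Then
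\begin{align*}
s_i(q,B)&\ge s_i(p,B)\ge0,\\
s_{i+1}(q,B)&\ge s_{i+1}(q,A)-s_{i+1}(p,A)\ge(\alpha-2\beta)|A|\ge\alpha|A|/2,\\
s_j(q,B)&\ge s_j(p,B)-|A|\ge(\alpha-\beta)|B|-|A|\ge\alpha|A|/2\qquad(j\ne i,i+1).
\end{align*}
So $q\in B$. Since $c|W|\le c|A|/R<\alpha|A|/2$, property (N) gives $s_i(q,B)<|W|$. By (G2), either $q\in\Gamma_i(B)$, or $q$ is within distance $c|W|$ of an endpoint of side $i$ of $B$. The latter is excluded by the bounds on $s_{i-1}(q,B)$ and $s_{i+1}(q,B)$. Thus $q\in\Gamma_i(B)$ for at least $k_0$ members $B\in{\cal F}_i$. So $q$ is safe, a contradiction.

Assign to $A\in{\cal F}_i$ the triangle $\Delta_{i-1}(A)$ if $A$ is pulled to the left, and $\Delta_i(A)$ otherwise. This splits the whole family into $2n$ classes, and the triangles within a class are copies of one triangle. Color each class with two colors by applying Theorem \ref{oct} to its triangles.

Let $p$ lie in at least $M=2n+1+5nk_0$ members. Then $p$ supports at least $5k_0$ members of some ${\cal F}_i$. If $p$ is safe for this $i$, it lies in at least $k_0$ assigned triangles of members of ${\cal F}_i$. If it is not safe, then it is, say, a right point of at least $2k_0$ of the members it supports. It pulls all but the $k_0$ largest of them to the right, so by (G3) it again lies in at least $k_0$ assigned triangles. In either case $m_2$ of these triangles belong to one class, so $p$ is not monochromatic.
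\end{proof}

Now let $\cal F$ be any finite non-nested family. We will select a few members at each size and position and color them by Statement \ref{sparse}. For each remaining member, only two corners will matter.

\smallskip
\noindent{\bf Clusters.} There is a constant $\eta$ with $0<\eta<1$ such that every $p\in S$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $s_j(p,S)\ge\eta$ for all $j$;
\item[(b)] for some $i$, we have $p\in\Delta_i$ and $s_j(p,S)\ge\eta$ for all $j\ne i,i+1$.
\end{enumerate}
Indeed, each point of $S$ has a neighborhood in $S$ on which this holds for some $\eta$, and $S$ is compact.

Let $\theta=\eta/3$. For a member $\lambda S+t$, record the integer $k$ with $(1+\theta)^k\le\lambda<(1+\theta)^{k+1}$, and the cell containing $t$ in the square grid of side $\theta(1+\theta)^k$. Members with the same record form a {\em cluster}. If $A$ and $A'$ are in one cluster, their ratios differ by at most $\theta|A|$ and their translation vectors by at most $\sqrt2\,\theta|A|$. So
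\begin{equation}\label{cluster}
|s_j(p,A)-s_j(p,A')|\le\eta|A|\qquad\mbox{for all $p$ and $j$.}
\end{equation}
The members that meet a given $A$, and whose ratio is within a factor $R$ of $|A|$, belong to a bounded number of clusters.

\smallskip
\noindent{\bf Leaders.} The difference $d_j=s_j(p,A')-s_j(p,A)$ does not depend on $p$. Say that $A'$ {\em dominates $A$ at corner $i$} if $d_i\ge0$ and $d_{i+1}\ge0$. For each $i$ this is a quasi-order.

The indices with $d_j<0$ form a cyclic interval. Indeed, if $A'$ is the translate of $A$ by a vector $w$, then $d_j$ is the scalar product of $w$ with the outer unit normal of side $j$. Otherwise $A'$ is the image of $A$ under a homothety with a center $z$ and ratio $\mu\ne1$. Then $d_j=(\mu-1)s_j(z,A)$, and the sides on which $s_j(z,A)$ has a given strict sign are consecutive. So any two copies are comparable at all but at most two corners, and Theorem \ref{dom} applies to every triple of corners.

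Fix a cluster and a large constant $r$. For each triple of corners, apply Theorem \ref{dom} $r$ times, starting with the whole cluster and removing the dominating set each time. Call a member a {\em leader} if it is in one of the dominating sets obtained for some triple. The cluster has at most $N=\binom n3br$ leaders.

A corner of a non-leader $A$ is {\em guarded} if at least $r/3$ leaders of its cluster dominate $A$ at that corner. Each triple of corners contains a guarded one, so $A$ has at most two unguarded corners.

The set of leaders dominating a member at corner $i$ is determined by two thresholds. So at most $n(N+1)^2$ such sets occur in the cluster. Give the leaders independent, uniformly random {\em labels} from $\{1,2,3\}$. A fixed set of at least $r/3$ leaders misses a label with probability at most $3(2/3)^{r/3}$. Choose $r$ so that
$$3n(N+1)^2(2/3)^{r/3}<1 .$$
Then there is a labeling in which, for every guarded corner of every non-leader, the leaders dominating it there carry all three labels. Fix such a labeling in each cluster.

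\smallskip
\noindent{\bf The coloring.} We use the colors $1,2,3$, and no member will get its own label as its color. So a point lying in members with all three labels is not monochromatic. This is the idea of the Union Lemma in \cite{DP26}.

Join two leaders, from any clusters, if they intersect and their ratios differ by a factor less than $R$. This graph has bounded degree. So the leaders can be partitioned into a bounded number $Q$ of sparse families, each having a single label. Color each family by Statement \ref{sparse}, with the two colors different from its label. A point lying in at least $QM$ leaders is then not monochromatic.

To each non-leader assign a pair of corners $i<j$ that includes its unguarded corners, and group the non-leaders by this pair. Label the members of a group by applying Theorem \ref{oct} with $k=3$ to their triangles $\Delta_i(A)$. Then color each label class of the group with the two other colors, by applying Theorem \ref{oct} with $k=2$ to the triangles $\Delta_j(A)$. Let $k_1=\max(m_3,3m_2)$. A point lying in $k_1$ of the triangles $\Delta_i(A)$ of a group, or in $k_1$ of its triangles $\Delta_j(A)$, is not monochromatic.

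Let $p$ be a monochromatic point, and let $A\ni p$ be a non-leader. Suppose that $A$ has a guarded corner $i$ with $s_j(p,A)\ge\eta|A|$ for all $j\ne i,i+1$. Let $A'$ be a leader of the same cluster that dominates $A$ at corner $i$. Then $s_j(p,A')\ge0$ for $j=i,i+1$ by domination, and for the other $j$ by (\ref{cluster}). So $p$ lies in all such leaders. They carry all three labels, which is impossible.

Since $A$ has a guarded corner, this rules out alternative (a) for $p$ in $A$. So (b) holds, and the corner $i$ in (b) is unguarded. Hence $p\in\Delta_i(A)$ for one of the two corners assigned to $A$. It follows that $p$ lies in fewer than $2\binom n2k_1$ non-leaders. It also lies in fewer than $QM$ leaders. This proves Theorem \ref{three} with $m=QM+n^2k_1$.

\bigskip

\noindent{\bf Remark 1.} Convexity cannot be dropped from Theorem \ref{three}. Given $r$, take generic unit vectors $w_1,\dots,w_r$. Let $S$ be a star-shaped polygon with thin spikes from the origin to the points $u_j=-w_j$. If the spikes are thin enough, then for all small $t>0$ we have
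\begin{itemize}
\item $u_j+tw_j$ is interior to $S$, and $u_j+tw_i\notin S$ for $i\ne j$;
\item $u_j+t(w_i-w_{i'})\notin S$ for all $j$ and all $i\ne i'$.
\end{itemize}
So the recursion of Statement \ref{rec} works with $r$ colors (compare the three-color version in \cite{KP19}). The configuration for $(k_1,\dots,k_r)$ consists of $S$ and $r$ subconfigurations. The $i$th has $k_i$ lowered by one and is translated by $tw_i$, and the points for color $j$ stay near $u_j$. After adding small copies, we get for every $m$ an $m$-fold covering that has a monochromatic point in every $r$-coloring.

\medskip

\noindent{\bf Remark 2.} We could not extend Theorem \ref{three} to all convex bodies. For a convex body that is not a polygon, Theorem \ref{equal} and \cite{CK13} show that the number of colors needed is three or four. Our proof does not decide between them, even for discs, because it covers a neighborhood of the boundary of $S$ within $S$ by finitely many triangles.

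\medskip

\noindent{\bf Remark 3.} We do not know whether Theorem \ref{equal} holds for all regions. The finite family $\cal X$ in the proof of Theorem \ref{main} does have almost equal sizes. Small copies are needed only to cover the rest of the plane.

\begin{thebibliography}{99}

\bibitem{BLT19} N. Bousquet, W. Lochet and S. Thomass\'e, A proof of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture, {\em J. Combin. Theory Ser. B} 137 (2019), 316--319.

\bibitem{CK13} J. Cardinal and M. Korman, Coloring planar homothets and three-dimensional hypergraphs, {\em Comput. Geom.} 46 (2013), 1027--1035.

\bibitem{survey} G. Dam\'asdi, B. Keszegh, J. Pach, D. P\'alv\"olgyi and G. T\'oth, Coloring geometric hypergraphs: a survey, arXiv:2512.09509.

\bibitem{DP26} G. Dam\'asdi and D. P\'alv\"olgyi, Three-chromatic geometric hypergraphs, {\em J. Eur. Math. Soc.} 28 (2026), 2637--2657.

\bibitem{KP12} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable, {\em Discrete Comput. Geom.} 47 (2012), 598--609.

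\bibitem{KP14} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable into many coverings, {\em Comput. Geom.} 47 (2014), 585--588.

\bibitem{KP19} B. Keszegh and D. P\'alv\"olgyi, Proper coloring of geometric hypergraphs, {\em Discrete Comput. Geom.} 62 (2019), 674--689.

\bibitem{K15} I. Kov\'acs, Indecomposable coverings with homothetic polygons, {\em Discrete Comput. Geom.} 53 (2015), 817--824.

\bibitem{P80} J. Pach, Decomposition of multiple packing and covering, in: {\em 2.~Kolloquium \"uber Diskrete Geometrie}, Salzburg, 1980, 169--178.

\bibitem{PP16} J. Pach and D. P\'alv\"olgyi, Unsplittable coverings in the plane, {\em Adv. Math.} 302 (2016), 433--457.

\bibitem{P10} D. P\'alv\"olgyi, Indecomposable coverings with concave polygons, {\em Discrete Comput. Geom.} 44 (2010), 577--588.

\bibitem{PT10} D. P\'alv\"olgyi and G. T\'oth, Convex polygons are cover-decomposable, {\em Discrete Comput. Geom.} 43 (2010), 483--496.

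\end{thebibliography}

\end{document}
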